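# A short proof of the derived functor analogy for periodic cyclic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas proved that the category of countable pro-algebras can be localized at the infinitesimal deformations, that the result is equivalent to a homotopy category of quasi-free pro-algebras, and that in characteristic zero periodic cyclic homology is the corresponding left derived functor of non-commutative de Rham cohomology. We give a shorter proof. The localization theorem (Theorem 3.1) and the criterion for deriving a functor (Theorem 4.1) follow from one elementary lemma on nilpotence, applied to three free constructions. The statement on cyclic homology is Corollary 4.4.

## 0. Introduction

Cuntz and Quillen [CQ2] compute the periodic cyclic homology of an algebra $A$ in characteristic zero by applying the de Rham complex $X$ to a quasi-free infinitesimal thickening $UA$ of $A$. Cortiñas [C] showed that this procedure is a derived functor in the strict sense. He constructed the localization of the category of pro-algebras at the deformations [C, Theorem 3.2], and identified periodic cyclic homology as the left derived functor of $X$ [C, Corollary 5.4]. The aim of this note is to prove both results, as stated there, by a simpler argument (Theorem 3.1 and Corollary 4.4).

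The proof in [C] has two substantial ingredients. One is that $U$ preserves fibrations and deformations, which is shown by writing down linear sections in terms of differential forms and curvature [C, 3.1]. The other is a tubular neighborhood theorem, obtained by lifting Hochschild cochains degree by degree [C, 2.1]. The criterion for derived functors requires, in addition, a comparison of adic filtrations [C, 2.2, 2.3].

None of these is needed here. We use instead the following fact (Lemma 1.1): a homomorphism which becomes nilpotent on an ideal after composition with a deformation was already nilpotent on that ideal.

- For the tensor algebra, this gives the lifting property of $UA$.
- For the free product $A*A$, it says that deformations reflect nil-homotopy. This replaces the first ingredient.
- For the free product $UA*TA$, it gives a map from a power series algebra to the cylinder of $A$. This map replaces the tubular neighborhood theorem and the filtration estimates.

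The definitions and the statements of the main results are those of [C]. Lemma 2.1 is a weak form of the isomorphism of [C, 2.2]; the point is that the weak form is both immediate and sufficient. The count behind Lemma 1.1 is the familiar one showing that an extension of nilpotent algebras is nilpotent, and its application to $UA$ is standard (compare [CQ3], [M], [V, §6]). Building a localization from bijections on homotopy classes is the Cartan–Eilenberg method, axiomatized in [GNPR]. The construction of the derived functor follows Quillen [Q, I.4].

Only one theorem is quoted without proof: the Cuntz–Quillen comparison of $XUA$ with the periodic cyclic complex (4.3). It serves only to recognize the derived functor once that has been constructed, and the corresponding comparison is quoted in [C] as well. The $K$-theory computations of [C, §6] are not considered.

Section 1 contains the nilpotence lemma and its consequences for homotopy classes. Section 2 constructs the graded cylinder. The localization theorem is proved in Section 3, and derived functors are treated in Section 4.

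**Note on Notation.** Algebras are associative, not necessarily unital, over a field $k$. The characteristic is arbitrary until 4.2. We write $\tilde A$ for the unitalization of $A$, $TV=\bigoplus_{n\ge1}V^{\otimes n}$ for the tensor algebra, and $*$ for the free product. Pro-objects are countable, so we index them by $\mathbb N$, and
$$\operatorname{Hom}(A,B)=\lim_n\operatorname*{colim}_m\operatorname{Hom}(A_m,B_n).$$
Any map becomes a level map after its source is replaced by a subsequence. Functors on algebras are applied levelwise. By the formula above, $TV$ and $A*B$ keep their universal properties in the category $\mathcal{PA}$ of pro-algebras. A *linear* map is a map of pro-vector spaces; other maps between pro-algebras are homomorphisms.

## 1. Deformations and Nil-homotopy

**1.0. Completions and deformations.** Let $I=\{I_n\}$ be an ideal of a pro-algebra $E$, and put $E/I^\infty=\{E_n/I_n^n\}$. Call $\varphi:E\to B$ *nilpotent on $I$* if each component $E\to B_n$ has a representative $E_l\to B_n$ which kills a power of $I_l$. By the formula for Hom, this holds if and only if $\varphi$ factors through $E/I^\infty$. The factorization is then unique.

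A *deformation* is a map $p:B\to C$ which has a linear section and whose kernel $K$ satisfies $K^\infty=0$. For a level map, the second condition means that for every $n$, some power of some $K_j$ goes to zero in $B_n$. A *deformation retraction* is a deformation with a section in $\mathcal{PA}$. A *power deformation retraction* is one of the form $B/(B^+)^\infty\to B^0$, where $B$ is a non-negatively graded pro-algebra and $B^+$ is its part of positive degree.

If a level map $E\to A$ has a linear section and kernel $I$, then $E/I^\infty\to A$ is a deformation. We use three instances:
$$
\begin{aligned}
\pi=\pi^A&:\ UA=TA/JA^\infty\to A,\\
\mu&:\ \operatorname{Cyl}A=(A*A)/qA^\infty\to A,\\
r&:\ P_R(V)=(R*TV)/\langle V\rangle^\infty\to R .
\end{aligned}
$$
Here $JA$ is the kernel of the multiplication $TA\to A$, $qA$ is the kernel of the folding map, and $\langle V\rangle$ is the ideal generated by the pro-vector space $V$.

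The map $\pi$ is natural in $A$ and has a canonical linear section $\rho$. A homomorphism out of $UA$ is determined by its composite with $\rho$. The two copies of $A$ give sections $\partial_0,\partial_1$ of $\mu$. The map $r$ is a power deformation retraction for the grading with $R$ in degree $0$ and $V$ in degree $1$.

A pro-algebra $R$ is *quasi-free* if $\pi^R$ has a section in $\mathcal{PA}$. These pro-algebras form a full subcategory $\mathcal{PAQ}$.

**Lemma 1.1.** *Let $p:B\to C$ be a deformation, $\varphi:E\to B$ a homomorphism and $I$ an ideal of $E$. If $p\varphi$ is nilpotent on $I$, then so is $\varphi$.*

*Proof.* We may assume that $p$ and $\varphi$ are level maps. Put $K=\ker p$ and fix $n$. Choose $j\ge n$ and $a$ such that $K_j^a$ goes to zero in $B_n$. By hypothesis there are $l\ge j$ and $b$ such that $E_l\to B_j$ carries $I_l^b$ into $K_j$. Then $E_l\to B_n$ kills $I_l^{ab}$. ∎

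**Corollary 1.2.** *A pro-algebra $R$ is quasi-free if and only if $\mathcal{PA}(R,B)\to\mathcal{PA}(R,C)$ is surjective for every deformation $B\to C$. Every $UA$ is quasi-free, and $P_R(V)$ is quasi-free whenever $R$ is.*

*Proof.* Tensor algebras have this lifting property, because deformations have linear sections. The property is inherited by free products and retracts. It also passes from $E$ to $E/I^\infty$. Indeed, given $E/I^\infty\to C$, lift the composite $E\to C$ to $B$; by 1.1 the lift factors through $E/I^\infty$.

Thus $UA$ has the lifting property, hence so does every quasi-free $R$, and hence so does $P_R(V)$. Conversely, if $R$ has the property, then lifting $1_R$ along $\pi^R$ shows that $R$ is quasi-free. ∎

**1.3. Nil-homotopy.** For $f,g:A\to B$, write $f\equiv g$ if $f*g:A*A\to B$ is nilpotent on $qA$. Equivalently, $f=H\partial_0$ and $g=H\partial_1$ for some $H:\operatorname{Cyl}A\to B$.

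This relation is reflexive because $f*f$ kills $qA$, and symmetric because exchanging the two factors preserves $qA$. It is compatible with composition on both sides because $\operatorname{Cyl}$ is a functor. The equivalence relation it generates is *nil-homotopy*.

We write $[A,B]$ for the set of nil-homotopy classes, and $[\mathcal{PA}]$ and $[\mathcal{PAQ}]$ for the quotient categories. A *strong nil-homotopy equivalence* is a map which becomes invertible in $[\mathcal{PA}]$.

**Proposition 1.4.** *Let $p:B\to C$ be a deformation.*

1. *If $f,g:A\to B$ satisfy $pf\equiv pg$, then $f\equiv g$.*
2. *If $p$ is a deformation retraction, it is a strong nil-homotopy equivalence.*
3. *If $R$ is quasi-free, $p$ induces a bijection $[R,B]\to[R,C]$.*
4. *Let $p_0:R_0\to B$ and $p_1:R_1\to C$ be deformations with $R_0,R_1$ quasi-free. Then any $f:R_0\to R_1$ with $p_1f=pp_0$ is a strong nil-homotopy equivalence.*

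*Proof.* (1) Apply 1.1 to $f*g$ and $qA$.

(2) If $ps=1$, then $p(sp)=p$, so $sp\equiv1$ by (1).

(3) Surjectivity is 1.2. Suppose $pf=u_0\equiv u_1\equiv\dots\equiv u_m=pg$ with $m\ge1$. Lift each $u_i$ to $f_i:R\to B$, taking $f_0=f$ and $f_m=g$. By (1), $f_i\equiv f_{i+1}$ for all $i$.

(4) By (3), $f$ induces a bijection $[R,R_0]\to[R,R_1]$ for every quasi-free $R$. Apply Yoneda's lemma in $[\mathcal{PAQ}]$. ∎

## 2. A Graded Cylinder

**2.0. Polynomial homotopy.** Let $\epsilon_0,\epsilon_1:B[t]\to B$ be the evaluations at $0$ and $1$. *Polynomial homotopy* is the equivalence relation generated by the pairs $(\epsilon_0H,\epsilon_1H)$ with $H:A\to B[t]$. It is compatible with composition, and we write $[A,B]^{pol}$ for the set of classes.

**Lemma 2.1** (Compare [C, 2.2]). *Let $A$ be a pro-algebra, let $P=P_{UA}(A)$, and let $j_0:UA\to P$ be the inclusion in degree zero. There are a second section $j_1$ of $r:P\to UA$ and a map $h:P\to\operatorname{Cyl}A$ such that*
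$$hj_0=\partial_0\pi,\qquad hj_1=\partial_1\pi .$$

*Proof.* Let $\tau:A\to P$ be the linear map given by the generators of degree one. The linear map $j_0\rho+\tau$ extends to a homomorphism $TA\to P$. Its composite with $r$ is the canonical map $TA\to UA$, which is nilpotent on $JA$. By 1.1 we obtain $j_1:UA\to P$ with $j_1\rho=j_0\rho+\tau$ and $rj_1=1$.

Next define $UA*TA\to\operatorname{Cyl}A$ by $\partial_0\pi$ on $UA$ and by the linear map $\partial_1-\partial_0$ on the generators of $TA$. Its composite with $\mu$ kills these generators, so it is nilpotent on the ideal they generate. By 1.1 we obtain $h:P\to\operatorname{Cyl}A$ with $hj_0=\partial_0\pi$ and $h\tau=\partial_1-\partial_0$.

Finally, $hj_1\rho=\partial_0+(\partial_1-\partial_0)=\partial_1\pi\rho$, so $hj_1=\partial_1\pi$. ∎

**Corollary 2.2.**

1. *A functor on $\mathcal{PAQ}$ which inverts $r:P_{UA}(A)\to UA$ for every $A$ agrees on nil-homotopic maps.*
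2. *Nil-homotopic maps with quasi-free source are polynomially homotopic.*

*Proof.* It suffices to treat $f\equiv g:R\to B$ with $R$ quasi-free. Choose a homotopy $H:\operatorname{Cyl}R\to B$ and a section $s$ of $\pi^R$. Apply 2.1 to $A=R$, and put $u=Hh:P\to B$. Then
$$f=uj_0s,\qquad g=uj_1s .$$

(1) Here $B$ is quasi-free, and so are $UR$ and $P$ by 1.2. The functor $F$ therefore applies to all these maps, and $Fj_0=(Fr)^{-1}=Fj_1$.

(2) The grading gives a homomorphism $e:P\to P[t]$, $x\mapsto xt^{\deg x}$, with $\epsilon_0e=j_0r$ and $\epsilon_1e=1$. Thus $u[t]\,e\,j_1s$ is a polynomial homotopy from $uj_0rj_1s=f$ to $g$. ∎

## 3. The Homotopy Category

**3.0. Weak nil-homotopy.** Let $[U\mathcal{PA}]$ be the category whose objects are the pro-algebras and whose morphisms from $A$ to $B$ are the elements of $[UA,UB]$. Define $\gamma:\mathcal{PA}\to[U\mathcal{PA}]$ by $\gamma A=A$ and $\gamma f=[Uf]$. A *weak nil-homotopy equivalence* is a map inverted by $\gamma$. A functor is *nil-invariant* if it inverts all deformations.

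A functor is the *localization* at a class $W$ if it inverts $W$ and every functor inverting $W$ factors uniquely through it.

**Theorem 3.1** ([C, Theorem 3.2]).

1. *A map is a strong nil-homotopy equivalence if and only if every functor which inverts deformation retractions inverts it. It is a weak nil-homotopy equivalence if and only if every nil-invariant functor inverts it.*
2. *The functors*
$$\mathcal{PA}\to[\mathcal{PA}],\qquad \mathcal{PAQ}\to[\mathcal{PAQ}],\qquad \gamma:\mathcal{PA}\to[U\mathcal{PA}]$$
*are the localizations at the deformation retractions, at the power deformation retractions in $\mathcal{PAQ}$, and at all deformations, respectively. The categories $[U\mathcal{PA}]$ and $[\mathcal{PAQ}]$ are equivalent.*

*Proof.* A map is inverted by every functor inverting $W$ if and only if the localization at $W$ inverts it. So (1) follows from (2).

The first two functors in (2) invert the stated classes by 1.4(2). If a functor $F$ on $\mathcal{PA}$ inverts deformation retractions, then $F\partial_0=(F\mu)^{-1}=F\partial_1$. Hence $F$ agrees on nil-homotopic maps, and factors uniquely through $[\mathcal{PA}]$. If a functor on $\mathcal{PAQ}$ inverts power deformation retractions, it factors uniquely through $[\mathcal{PAQ}]$ by 2.2(1).

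For a deformation $p:B\to C$ we have $\pi^C\,Up=p\,\pi^B$, so $\gamma$ inverts $p$ by 1.4(4). Naturality of $\pi$ also gives $\pi^A\,U\pi^A=\pi^A\pi^{UA}$. By 1.4(1),
$$U\pi^A\equiv\pi^{UA}.\tag{a}$$
For $g:UA\to UB$ it follows that $\pi^B\,U(\pi^Bg)=\pi^Bg\,\pi^{UA}\equiv\pi^Bg\,U\pi^A$. Using 1.4(1) again, we get $U(\pi^Bg)\equiv g\,U\pi^A$. In other words, every morphism of $[U\mathcal{PA}]$ is a fraction:
$$[g]=\gamma(\pi^Bg)\,\gamma(\pi^A)^{-1}.\tag{b}$$

Now let $F$ be nil-invariant. We have seen that $F$ agrees on nil-homotopic maps, so
$$\tilde FA=FA,\qquad \tilde F[g]=F\pi^B\circ Fg\circ(F\pi^A)^{-1}$$
defines a functor on $[U\mathcal{PA}]$. Naturality of $\pi$ gives $\tilde F\gamma=F$, and (b) shows that $\tilde F$ is the only such functor.

Finally, $A\mapsto UA$, $[g]\mapsto[g]$ is a fully faithful functor $[U\mathcal{PA}]\to[\mathcal{PAQ}]$. It is essentially surjective, because for quasi-free $R$ the map $\pi^R$ is invertible in $[\mathcal{PAQ}]$ by 1.4(2). ∎

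## 4. Derived Functors

**Notations 4.0.** Let $G:\mathcal{PA}\to\mathcal C$ and $\delta:\mathcal{PA}\to\mathcal D$ be functors. A *left derived functor* of $G$ with respect to $\delta$ is a functor $L:\mathcal D\to\mathcal C$ together with a natural map $\alpha:L\delta\to G$ having the following property. For every $M:\mathcal D\to\mathcal C$ and $\beta:M\delta\to G$, there is a unique $\bar\beta:M\to L$ with $\beta=\alpha\circ\bar\beta\delta$. We then say that $L\delta$ *represents* the derived functor. To derive a functor $F$ relative to a functor $\Gamma$ on its target means to derive $G=\Gamma F$.

Besides $\gamma$, we consider $\gamma':\mathcal{PA}\to[U\mathcal{PA}]^{pol}$, defined as in 3.0 with $[UA,UB]^{pol}$ in place of $[UA,UB]$. By 2.2(2), $\gamma'$ is $\gamma$ followed by a functor which is the identity on objects and surjective on morphisms. Hence $\gamma'$ is nil-invariant and also satisfies (b).

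**Theorem-Definition 4.1** (Compare [C, 5.2, 5.3]). *The following conditions on $G:\mathcal{PA}\to\mathcal C$ are equivalent.*

1. *$GU$ represents the left derived functor of $G$ with respect to $\gamma$.*
2. *$GU$ is nil-invariant.*
3. *$G$ inverts every $f:R_0\to R_1$ such that $p_1f=p_0$, where the $p_i:R_i\to A$ are deformations and the $R_i$ are quasi-free.*
4. *$G$ inverts $R\to P_R(V)$ for every quasi-free $R$ and every $V$.*
5. *$G$ inverts $UA\to P_{UA}(A)$ for every $A$.*
6. *$G$ agrees on nil-homotopic maps between quasi-free pro-algebras.*

*Such a functor is called* Poincaré. *If $G$ agrees on polynomially homotopic maps between quasi-free pro-algebras, then it is Poincaré, and $GU$ also represents its left derived functor with respect to $\gamma'$.*

*Proof.* (6)⇒(3) is 1.4(4). For (3)⇒(4), take $p_0=1$ and $p_1=r$. The implication (4)⇒(5) is trivial, and (5)⇒(6) is 2.2(1).

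(1)⇒(2) holds because $GU$ factors through $\gamma$.

(2)⇒(6). Let $f,g:R\to S$ be nil-homotopic, with $R$ quasi-free. By 3.1, $GUf=GUg$. Naturality of $\pi$ gives $G(f\pi^R)=G(g\pi^R)$, and $\pi^R$ has a section.

(6)⇒(1). Put $\delta=\gamma$, $LA=GUA$, $L[g]=Gg$ and $\alpha_A=G\pi^A$. Then $L$ is well defined by (6), and $L\delta=GU$. Given $\beta:M\delta\to G$, set
$$\bar\beta_A=\beta_{UA}\circ(M\delta\pi^A)^{-1}:MA\to GUA .$$
This is natural for the morphisms $\delta f$, hence for all morphisms by (b). Naturality of $\beta$ gives $\alpha_A\bar\beta_A=\beta_A$. If $\beta'$ is any other solution, then by its naturality, (a) and (6),
$$\beta'_A\circ M\delta\pi^A=G(U\pi^A)\circ\beta'_{UA}=G(\pi^{UA})\circ\beta'_{UA}=\beta_{UA}.$$
Thus $\beta'=\bar\beta$.

Under the last hypothesis of the theorem, (6) holds by 2.2(2). Moreover $L$ is well defined on $[U\mathcal{PA}]^{pol}$, so the same argument applies with $\delta=\gamma'$. ∎

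We now turn to de Rham cohomology. Recall that $XA$ is the supercomplex
$$A\ \rightleftarrows\ \Omega^1A_\natural=\Omega^1A/[A,\Omega^1A],$$
with differentials $x\mapsto dx$ and $b(x\,dy)=[x,y]$. The next lemma is the Cartan homotopy formula of [CQ2]. We include a proof, since it is enough to verify the formula on a tensor algebra.

**Lemma 4.2** (Cuntz–Quillen). *Suppose $\operatorname{char}k=0$. If $R$ is quasi-free and $H:R\to B[t]$ is a homomorphism, then $X(\epsilon_0H)$ and $X(\epsilon_1H)$ are chain homotopic.*

*Proof.* First let $V$ be a vector space, $T=TV$, $C$ an algebra and $H:T\to C[t]$ a homomorphism. Write $\bar x=Hx$ and $x'=\partial\bar x/\partial t$, with $\bar1=1$. Let $d$ act coefficientwise on polynomials, with $d1=0$. Since $\Omega^1T$ is the free bimodule on $dV$, we have $\Omega^1T_\natural=\tilde T\otimes V$, spanned by the forms $x\,dv$.

For $w=v_1\cdots v_n$, put $a_i=\bar v_1\cdots\bar v_{i-1}$, $c_i=\bar v_{i+1}\cdots\bar v_n$ and
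$$\lambda(w)=\sum_i a_iv_i'\,dc_i\in(\Omega^1C)[t].$$
Then $\lambda$ vanishes on $V$, and the Leibniz rule gives
$$\lambda(xy)=\lambda(x)\bar y+\bar x\lambda(y)+x'\,d\bar y.\tag{c}$$
Define an odd map $\eta:XT\to XC$ by
$$\eta(w)=\int_0^1\lambda(w)\,dt,\qquad \eta(x\,dv)=\int_0^1\bar xv'\,dt .$$
Computing modulo commutators in $\Omega^1$, and using (c) in the second line, we find
$$
\begin{aligned}
(b\eta+\eta d)(w)&=\int_0^1\sum_i\big([a_iv_i',c_i]+c_ia_iv_i'\big)\,dt=\int_0^1w'\,dt,\\
(\eta b+d\eta)(x\,dv)&=\int_0^1\big((x'\,d\bar v-v'\,d\bar x)+(v'\,d\bar x+\bar x\,dv')\big)\,dt=\int_0^1\frac{\partial}{\partial t}(\bar x\,d\bar v)\,dt .
\end{aligned}
$$
So $\eta$ is a chain homotopy between the two evaluations. It is natural in $(V,C,H)$.

If $H$ kills an ideal $N$, then $\eta$ descends to $X(T/N^2)$. Indeed, $\lambda(N^2)=0$ by (c). The kernel of $\Omega^1T_\natural\to\Omega^1(T/N^2)_\natural$ is spanned by the forms $x\,dy$ with $x$ or $y$ in $N^2$. By the Leibniz rule these lie in $N\otimes V$, which $\eta$ kills.

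In the situation of the lemma, $R$ is a retract of $UR$, so we may replace it by a pro-algebra of the form $UA$. Represent $H$ by compatible maps $TA_m/(JA_m)^m\to B_n[t]$, where $m=m(n)$ is strictly increasing. The construction above gives compatible homotopies $X\big(TA_m/(JA_m)^{2m}\big)\to XB_n$. Since $\{TA_m/(JA_m)^{2m}\}_n\cong UA$, these form the required homotopy. ∎

**4.3. The periodic cyclic complex.** For a pro-algebra $A$, let $\theta\Omega A$ be the pro-supercomplex whose $n$-th level is
$$\bigoplus_{i<n}\Omega^iA_n\ \oplus\ \Omega^nA_n/b\,\Omega^{n+1}A_n ,$$
graded by parity, with the usual differential $B+b$. We quote the following theorem [CQ2, §§5–6]; see [Cu, §5] for the non-unital formulation and [M] for pro-algebras.

> *If $\operatorname{char}k=0$, there is a homotopy equivalence of pro-supercomplexes $XUA\simeq\theta\Omega A$, natural in $A$.*

The maps and homotopies involved are natural, filtration-preserving operators on differential forms, so the statement for algebras extends levelwise to pro-algebras.

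**Corollary 4.4** ([C, Corollary 5.4]). *Suppose $\operatorname{char}k=0$, and let $\Gamma$ be the localization of the category of pro-supercomplexes at the homotopy equivalences. Then $\Gamma X$ is Poincaré. Its left derived functors with respect to $\gamma$ and to $\gamma'$ are both represented by the periodic cyclic complex $\theta\Omega$.*

*Proof.* The functor $\Gamma$ identifies chain homotopic maps, since it inverts the projection from the cylinder of a supercomplex. By 4.2, $\Gamma X$ therefore agrees on polynomially homotopic maps between quasi-free pro-algebras. By 4.1 it is Poincaré, and $\Gamma XU$ represents both derived functors. By 4.3, $\Gamma XU\cong\Gamma\theta\Omega$. ∎
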